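# On smooth varieties which project birationally onto $\mathbb P^n$ from a linear space contained in them

Claude

*Autonomous unpublished manuscript*

## Introduction

Mezzetti and Portelli ([MP]) studied the five types of smooth threefolds of $\mathbb P^5$ with rational non-special hyperplane section. They proved that those of degree $3,4,5,6$ contain a line from which they project birationally onto $\mathbb P^3$, and that the Palatini scroll contains no such line. Here we drop the assumption on the hyperplane section, and we let the dimension and the codimension vary.

Let $X\subset\mathbb P^{n+c}$ be smooth, irreducible and non-degenerate, of dimension $n$, codimension $c\ge2$ and degree $d$. A linear space $\Lambda\simeq\mathbb P^{c-1}$ contained in $X$ is a *good centre* if the projection $\pi_\Lambda:X\dashrightarrow\mathbb P^n$ is birational. Necessarily $n\ge c$. In codimension two we obtain a complete answer.

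**Theorem A.** *Let $c=2$. A line $L\subset X$ is a good centre if and only if $K_X\cdot L=d-n-3$. Such a line exists exactly in the following cases.*

*(i) $n=2$, and $X$ is the plane blown up at the singular points of a rational curve of degree $d-2$, and at $-d^2+11d-23$ further points of this curve. All the singular points, infinitely near ones included, are double. The line $L$ is the strict transform of the curve, and $X$ is embedded by $L$ plus the pull-back of a line. Here $3\le d\le8$, and all these degrees occur.*

*(ii) $n=3$, and $X$ is $\mathbb P^2\times\mathbb P^1$, a Del Pezzo threefold of degree $4$, a Castelnuovo threefold or a Bordiga scroll.*

*(iii) $n\ge4$, and $X$ is a complete intersection of two quadrics.*

Our main result concerns arbitrary codimension. We denote by $\mathbb S_{10}\subset\mathbb P^{15}$ the spinor tenfold.

**Theorem B.** *Let $c\ge3$ and assume that $X$ has a good centre.*

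*(i) If $n=c$, then $X$ is a rational normal scroll of degree $n+1$.*

*(ii) If $n\ge c+4$, then $X$ is a complete intersection of $c$ quadrics, or $\mathbb S_{10}$, or a hyperplane section of $\mathbb S_{10}$.*

*(iii) If $X$ has Picard number one, which is automatic for $n\ge c+2$, then $X$ is a complete intersection of $c$ quadrics, or a linear section of $\mathbb G(1,4)$ or of $\mathbb S_{10}$, up to finitely many families. The exceptions are Fano varieties of index $n-c+1$, with $4\le c\le12$ and $n\le c+3$.*

*(iv) Exceptions exist: a smooth sixfold of degree $17$ in $\mathbb P^{10}$ has a good centre.*

In particular, in any codimension $\ge2$, the only smooth threefolds with a good centre are the four found in [MP] and the quartic scroll of $\mathbb P^6$. The table lists the varieties above; $|\Sigma|$ is the linear system defining $\pi_\Lambda^{-1}$.

| Variety | $c$ | Degree | $\deg\Sigma$ |
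|---|---|---|---|
| surfaces of Theorem A | $2$ | $3,\dots,8$ | $d-1$ |
| $\mathbb P^2\times\mathbb P^1$, Castelnuovo, Bordiga | $2$ | $3,5,6$ | $d-1$ |
| rational normal scrolls | $n$ | $n+1$ | $2$ |
| intersections of quadrics | any | $2^c$ | $c+1$ |
| sections of $\mathbb G(1,4)$ | $3$ | $5$ | $2$ |
| sections of $\mathbb S_{10}$ | $5$ | $12$ | $2$ |
| the sixfold of §6 | $4$ | $17$ | $5$ |

The classification is not complete in every range. We do not list the finitely many exceptions in (iii). Nor do we treat varieties of Picard number at least two with $n=c+1\ge4$, such as $\mathbb P^1\times\mathbb P^c$.

The closest results after [MP] concern *special* birational maps from $\mathbb P^n$ onto prime Fano manifolds, that is, maps with smooth irreducible base locus. Alzati and Sierra ([AS]) classified those whose base locus has dimension at most two or codimension two. Fu and Hwang ([FH]) classified the quadratic ones with linear inverse, among which are the projections of $\mathbb G(1,4)$ and $\mathbb S_{10}$. We assume nothing on the base locus of $|\Sigma|$, and we do not bound $\deg\Sigma$.

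Theorem B(ii) is a statement in the direction of Hartshorne's conjecture, which predicts a complete intersection only when $n>2c$. Ionescu and Russo ([IR]) proved that conjecture for varieties cut out by quadrics; see also [W]. We make no assumption on the equations of $X$, but in §4 we borrow their idea of comparing the lines through a general point with the second fundamental form.

The paper is arranged as follows. After the preliminaries of §1, Theorem A is proved in §2. In §3 a Chern class computation reduces the case of Picard number one to varieties of index $n-c+1$. These are recognized in §4 from the splitting of their normal bundle on lines. In §5 we treat the case $n=c$, and §6 contains the example. We work over $\mathbb C$.

## 1.- Preliminaries.

**1.1. The blow-up.** Let $\Lambda\simeq\mathbb P^{c-1}$ be contained in $X$. Let $u:M\to X$ be the blow-up along $\Lambda$, put $E=u^{-1}(\Lambda)$, and let $p:M\to\mathbb P^n$ be the morphism induced by $\pi_\Lambda$. We write $H$ for the hyperplane class of $X$ and $\ell=p^*\mathcal O(1)=H-E$.

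The variety $M$ lies in $P=\mathrm{Bl}_\Lambda\mathbb P^{n+c}$, which is a $\mathbb P^c$-bundle over $\mathbb P^n$. So each fibre of $p$ is embedded in a $\mathbb P^c\supset\Lambda$, and $E$ is $p$-ample. If $N_X$ is the normal bundle of $X$, then
$$N_{M/P}=u^*N_X(-E).\tag{1}$$
We denote by $M_k$ and $E_k$ the preimages in $M$ and $E$ of a general $\mathbb P^k\subset\mathbb P^n$. They are smooth.

Put $F=N_X(-1)|_\Lambda$. The sequence
$$0\to N_{\Lambda/X}(-1)\to\mathcal O_\Lambda^{n+1}\to F\to0\tag{2}$$
shows that $E\subset\Lambda\times\mathbb P^n$ is the zero scheme of a section of $F\boxtimes\mathcal O(1)$. Hence, in $K$-theory,
$$T_E=T_\Lambda+T_{\mathbb P^n}-F(\ell),\tag{3}$$
and the numbers $\gamma_j=E\cdot H^j\ell^{n-1-j}$ are equal to $c_{c-1-j}(F)$, for $0\le j\le c-1$. Expanding $H^n-\ell^n$ we get
$$\ell^n=d-\sum_{j=0}^{c-1}\gamma_j.\tag{4}$$
The sequence $(\gamma_j)$ is log-concave, by the Hodge index inequalities for nef classes.

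**Remark 1.2.** By (4), every $\mathbb P^{c-1}$ in a smooth complete intersection of $c$ quadrics is a good centre, since $F=\mathcal O(1)^c$. So are the planes of $\mathbb G(1,4)$ with $F=\mathcal O(1)^2\oplus\mathcal O$, which parametrize coplanar lines, and the $\mathbb P^4$'s of $\mathbb S_{10}$, where $F=\Omega(2)\oplus\mathcal O$. They remain good in any smooth transversal linear section containing them. The rulings of a scroll of degree $n+1$ in $\mathbb P^{2n}$ are good as well.

**1.3. Birational morphisms.** Let $p:M\to\mathbb P^n$ be birational, with $M$ smooth and projective. We shall use the following facts.

(a) $Rp_*\mathcal O_M=\mathcal O$, and $R^ip_*\omega_M=0$ for $i>0$. The exceptional locus is a divisor. Its components, together with $\ell$, form a basis of $\operatorname{Pic}M$. A non-zero effective exceptional divisor is not $p$-nef.

(b) If all the fibres have dimension $\le1$, then $p$ is a composition of blow-ups with smooth connected centres of codimension two ([D]).

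(c) If the exceptional divisor $D$ is irreducible, then $p$ is the blow-up of $B=p(D)$ outside a proper closed subset of $B$ ([ES], Theorem 1.1).

If $\Lambda$ is good, then $E$ is not exceptional, by (a). So $E$ maps birationally onto a hypersurface $\Phi$ of degree $\alpha:=\gamma_0\ge1$, and $\deg\Sigma=\alpha+1$.

Finally we recall the theorems of Barth and Larsen ([Ba], [La]). We have $H^i(X,\mathbb Q)\simeq H^i(\mathbb P^{n+c},\mathbb Q)$ for $i\le n-c$, and $\operatorname{Pic}X=\mathbb ZH$ if $n\ge c+2$.

## 2.- Projections from a line in codimension two.

In this section $c=2$. For a line $L\subset X$ we have $\deg F=K_X\cdot L+n+1$, so (4) gives the first assertion of Theorem A. Assume that $L$ is good, and put $b=\deg F=\alpha=d-2$.

**Lemma 2.1.** *Let $n\le3$ and $b\ge2$. Then every scheme-theoretic fibre $G$ of $p$ is a point, a line or a conic.*

*Proof.* Suppose that a fibre is a whole plane $\Pi\supset L$. Then $n=3$ and $N_{\Pi/X}=\mathcal O(1-b)$, so $N_X(-1)|_\Pi=\mathcal O^3/\mathcal O(-b)$. The self-intersection formula $c_2(N_X)=dH^2$ gives $b+2=1+b+b^2$, which is false.

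So all the fibres have dimension $\le1$. The sheaves $\mathcal O_G$ and $\mathcal I_G$ are quotients of trivial sheaves near $G$, hence their $R^1p_*$ vanish. Thus $H^1(\mathcal O_G)=0$ and $H^0(\mathcal O_G)=\mathbb C$. Therefore $G$ is a reduced point, or a plane curve without embedded points and of arithmetic genus zero. $\square$

**Proposition 2.2.** *If $n=2$, then $X$ is as in Theorem A(i), and each degree $3\le d\le8$ occurs.*

*Proof.* The curve $L$ is the strict transform of $\Phi$, and $L^2=1-b$. The multiplicity of $\Phi$ at a blown-up point is the degree of the total transform of that point. This is positive, and at most $2$ by Lemma 2.1. So there are $\binom{b-1}2$ double points. The number of simple points is
$$b^2-4\tbinom{b-1}2-(1-b)=-b^2+7b-5=-d^2+11d-23,$$
and this forces $b\le6$.

Conversely, take a nodal rational curve of degree $b\le6$. Blow up its nodes and $-b^2+7b-5$ general points of it, and put $H=\ell+L$. The sequence $0\to\mathcal O(\ell)\to\mathcal O(H)\to\mathcal O_L(1)\to0$ is exact on global sections. So $|H|$ defines a morphism to $\mathbb P^4$, and it cuts the complete linear system of degree $1$ or $2$ on each exceptional curve. Since $|H|\supset|\ell|+L$, this morphism is an embedding outside $L$. It maps $L$ isomorphically onto a line, whose scheme-theoretic preimage is $L$. Hence it is an embedding. $\square$

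**Proposition 2.3.** *If $n=3$, then $d\le6$.*

*Proof.* Suppose $b\ge5$. For $y\in\mathbb P^3$, the scheme $p^{-1}(y)\cap E$ is the zero scheme on $L$ of the section of $F$ given by (2).

Assume first that $\mathbb C^4\to H^0(F)$ is injective. Since $h^0(F(-3))\ge b-4>0$, the sections vanishing on some divisor of degree $3$ form a closed subset of $\mathbb P(H^0(F))=\mathbb P^{b+1}$ of dimension at least $3+(b-5)$. This subset meets $\mathbb P^3$. So some fibre cuts $L$ in a finite scheme of length $\ge3$, against Lemma 2.1.

Otherwise $\Phi$ is a cone with vertex a point $y$, and $p^{-1}(y)$ contains a line $L_0\subset E$ lying over $L$. We have $K_M\cdot L_0=K_X\cdot L+1=b-3$. A general plane section of $\Phi$ is rational, hence singular, so $\Phi$ is singular along a line through $y$. Restricting to $M_2$, we see that the general fibre over this line is a conic of $K_M$-degree $-1$.

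This conic specializes to a cycle of degree $2$ supported on $p^{-1}(y)$. By Lemma 2.1 and parity, the cycle is $L_0+L_1$ for a second line $L_1$. Hence $K_M\cdot L_1=2-b\le-3$. But $R^1p_*\omega_M=0$ gives $H^1(\omega_M|_{L_1})=0$, that is, $K_M\cdot L_1\ge-1$. $\square$

*Proof of Theorem A.* The smooth threefolds of degree $\le6$ in $\mathbb P^5$ are the four in (ii) and the complete intersections $(2,3)$ ([I]). On the last ones $K_X\cdot L=-1\ne d-6$. The other four have good lines by [MP].

Let $n\ge4$. The bundle $N^*_{L/X}(1)$ is globally generated, so a general $\mathbb P^5\supset L$ cuts $X$ in a smooth threefold, on which $L$ is good. This threefold has Picard number one, by §1.3 and Lefschetz. Hence it is a complete intersection of two quadrics, and so is $X$. The converse follows from Remark 1.2. $\square$

**Remark 2.4.** Lines $L\not\subset X$ give nothing new. If $X\cap L$ has length $k$, then $\pi_L$ has degree $d-k$, and a general $\mathbb P^3\supset L$ cuts $X$ in a smooth curve. So birationality forces $k=d-1$ and sectional genus zero; this is a case of the theory of extremal secant lines ([Be]). By the double point formula, either $X$ is a cubic scroll and $L$ a secant line, or $X$ is the Veronese surface of $\mathbb P^4$ and $L$ a trisecant line.

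## 3.- Varieties of Picard number one.

In §§3 and 4 we assume that $\Lambda$ is good, $c\ge3$, $n\ge c+1$ and $\operatorname{Pic}X=\mathbb ZH$.

Then $p$ has a single exceptional divisor $D$, and both $\ell,D$ and $\ell,E$ are bases of $\operatorname{Pic}M$. Hence $p^*\Phi=E+D$, so that $\Phi$ is smooth at a general point of $B=p(D)$. Put $m=\alpha+1$, and let $a+1$ be the codimension of $B$. Then $D=m\ell-H$ and
$$K_M=-(n+1)\ell+aD=u^*K_X+(n-c)E.$$
Comparing coefficients, as in [AS], we find
$$am=c+1,\qquad -K_X=(n-c+a)H,\qquad \gamma_{c-2}=c_1(F)=a\alpha.\tag{5}$$

**Proposition 3.1.** *If $a\ge2$, then $X$ is a linear section of $\mathbb G(1,4)$ or of $\mathbb S_{10}$.*

*Proof.* The surface $E_3$ is the blow-up of a smooth surface of degree $\alpha$ in $\mathbb P^3$ at $\beta$ points, where $\beta=0$ if $a\ge3$. Thus $\gamma_1=m\alpha$, $\gamma_2=m^2\alpha-\beta$, and
$$2\,\mathrm{ch}_2(T_{E_3})=\alpha(4-\alpha^2)-3\beta.$$
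Put $\sigma=c_1(F)^2-2c_2(F)$. By (3), the same number equals $(c-\sigma)\gamma_2+(4-c)\alpha-2a\alpha\gamma_1$. Using (5) we obtain
$$(c-\sigma-3)\,\gamma_2=\alpha\,\big[(a-2)m(2m-1)-2\big].\tag{6}$$

Let $a=2$. Then $\gamma_2$ divides $2\alpha$. If $m\ge3$, then $c\ge5$, $\gamma_1>2\alpha$ and $\gamma_{c-2}=2\alpha$, so log-concavity gives $\gamma_2>2\alpha$, a contradiction. Hence $m=2$, $c=3$ and $(\gamma_j)=(1,2,1)$. So $d=5$ and $-K_X=(n-1)H$. By Fujita's classification of Del Pezzo manifolds ([F]), $X$ is a linear section of $\mathbb G(1,4)$.

Let $a\ge3$. The fibre of $E\to\Phi$ over a general point of $B$ is a linear $\mathbb P^{a-1}$, with normal bundle in $E$ the sum of $\mathcal O(-1)$ and a trivial bundle. On this fibre $2\,\mathrm{ch}_2(T_E)=(a+1)H^2$, while (3) gives $(c-\sigma)H^2$. So $c-\sigma=a+1$, and (6) becomes
$$(a-2)m(m-1)=2.$$
Hence $a=3$, $m=2$, $c=5$ and $(\gamma_j)=(1,2,4,3,1)$. So $d=12$ and $-K_X=(n-2)H$. By Mukai's classification of Fano manifolds of coindex three ([Mu]), $X$ is a linear section of $\mathbb S_{10}$.

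In both cases $h^0(H)=n+c+1$, so the embedding is the standard one. $\square$

**Proposition 3.2.** *Let $a=1$. If $c=3$, then $X$ is a complete intersection of three quadrics. If $n\le c+3$, then $c\le12$ and $d$ is bounded.*

*Proof.* Here $\alpha=c_1(F)=c$. If $c=3$, then $(\gamma_j)=(3,3,1)$. So $d=8$ and $-K_X=(n-2)H$, and we apply [Mu] again.

In general $E\cdot D\cdot\ell^{n-2}\ge0$ gives $\gamma_1\le c(c+1)$. By log-concavity $\gamma_j\le c(c+1)^j$, which bounds $d$ in terms of $c$.

Now let $n\le c+3$ and $c\ge13$. Then $N_{\Lambda/X}$ has rank $\le4$. By (2) there are complex numbers $v_1,\dots,v_4$ with
$$c(F)\prod_i(1-v_iH)=1\quad\text{on }\Lambda,\qquad \sum_iv_i=c.$$
Let $\rho=|v_1|$ be the largest modulus, so that $\rho\ge c/4$. Let $e_j$ be the elementary symmetric functions of $v_2,v_3,v_4$. The coefficient of $H^{c-1}$ in $c(F)\prod_{i\ge2}(1-v_iH)$ is
$$v_1^{c-1}=\gamma_0-e_1\gamma_1+e_2\gamma_2-e_3\gamma_3.$$
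Hence $\rho^{c-1}\le c\,(1+(c+1)\rho)^3$, and therefore
$$(c/4)^{c-4}\le c\,(c+1+4/c)^3.$$
For $c=13$ the left side exceeds $40000$ and the right side is less than $39000$. The ratio of the left side to the right side increases with $c$, so we have a contradiction. $\square$

## 4.- Complete intersections of quadrics.

We keep the assumptions of §3, with $a=1$. Thus $c_1(N_X(-2))=0$. We call a line $\lambda\subset X$ *balanced* if $N_X|_\lambda\simeq\mathcal O(2)^c$. The next lemma is the usual count of jumping lines.

**Lemma 4.1.** *Let $S$ be a $\mathbb P^1$-bundle over a smooth projective curve, and let $e:S\to X$ embed the fibres as lines, at least one of which is balanced. Then all of them are balanced if and only if $e^*c_2(N_X(-2))=0$.*

*Proof.* On each fibre the bundle $\mathcal G=e^*N_X^*(1)$ has $h^0=h^1$, and this number vanishes exactly on the balanced lines. So the direct image of $\mathcal G$ is zero, and its first higher direct image has finite length and is supported at the unbalanced lines. By Riemann–Roch this length is $-\chi(\mathcal G)=\deg e^*c_2(N_X(-2))$. $\square$

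From now on $n\ge c+4$ and $c\ge4$.

**Lemma 4.2.** *The general fibre of $D\to B$ is a balanced line, and $c_2(N_X(-2))=0$ in $H^4(X,\mathbb Q)$.*

*Proof.* The fibres of $p$ of dimension $\ge2$ fill a proper closed subset of $D$, so they lie over a set of codimension $\ge4$. The divisor $D_3=D\cap M_3$ is irreducible by Bertini. By §1.3(b), $M_3$ is the blow-up of $\mathbb P^3$ along a smooth curve $B_3$.

Let $f$ be any fibre of $D_3\to B_3$. It is a line, since $H\cdot f=-D\cdot f=1$. The differential of $p$ embeds $N_{f/M_3}=\mathcal O\oplus\mathcal O(-1)$ in $\mathcal O^3$, with quotient $\mathcal O(1)$. Hence $N_{M/P}|_f$ is an extension of $\mathcal O(1)$ by $N_{f/\mathbb P^c}=\mathcal O(1)^{c-1}$. By (1), $f$ is balanced.

So $c_2(N_X(-2))\cdot D_3=0$ by Lemma 4.1. This class is a multiple of $H^2$ by Barth's theorem, and $H^2\cdot D_3>0$. $\square$

**Lemma 4.3.** *The general fibre $f$ of $D\to B$ is a free line of $X$.*

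*Proof.* We first compute $\beta=\deg B$. The surface $M_2$ is the plane blown up at $\beta$ points, so $2\,\mathrm{ch}_2(T_{M_2})=3-3\beta$. By (1) we have $N_{M/P}=u^*N_X(-2)\otimes\mathcal O(H+\ell)$. Lemma 4.2 then gives, on $M_2$,
$$3-3\beta=3\ell^2+cH^2+E^2-c(H+\ell)^2=3+(c^2-\beta)-2c(c+1)-c.$$
Therefore $\beta=c(c+3)/2$ and $\gamma_1=c(c+1)-\beta=\binom c2$.

Since $E\cdot f=1$, exactly one component $T$ of $D\cap E$ dominates $B$, and it does so birationally. We claim that $T$ dominates $\Lambda$.

If not, then $T\sim xH$ on $E$ for an integer $x$, and $\beta=x\gamma_1$. This reads $c+3=x(c-1)$, so $c=5$ and $x=2$. By Lemma 4.2, $\gamma_2=c_2(F)=10=\gamma_1$. On $E_3$ we get $(D-T)\cdot H=(6\ell-3H)\cdot H=30\ne0$, so $E_3$ contains a fibre $f'$ of $D_3$. The curve $T\cap E_3$ is irreducible and is a section of $D_3\to B_3$, so it meets $f'$ in one reduced point. This contradicts $T\cdot f'=2H\cdot f'=2$, and proves the claim.

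At the general point $z=f\cap E$ of $T$, the map $T\to\Lambda$ is thus smooth. So some vector of $T_zM$ killed by $du$ is not tangent to $D$. The map
$$du:N_{f/M}=\mathcal O^{n-2}\oplus\mathcal O(-1)\to N_{f/X}$$
is generically bijective, and $\mathcal O^{n-2}=N_{f/D}$. If $N_{f/X}$ had a quotient line bundle of negative degree, its composition with $du$ would be the projection onto $\mathcal O(-1)$. This projection does not kill the vector just found. Hence $N_{f/X}$ is nef. $\square$

**Proposition 4.4.** *$X$ is a complete intersection of $c$ quadrics.*

*Proof.* By Lemmas 4.2 and 4.3, a balanced line passes through a general point $x\in X$. Every line $\lambda$ through $x$ is free, with $N_{\lambda/X}=\mathcal O(1)^{n-c-1}\oplus\mathcal O^c$. So these lines form a smooth scheme of dimension $n-c-1$. Let $\mathcal L$ be a component containing a balanced line. By Lemmas 4.1 and 4.2, all the lines of $\mathcal L$ are balanced.

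For $\lambda\in\mathcal L$ the conormal sequence, twisted by $\mathcal O(1)$, reads
$$0\to\mathcal O(-1)^c\to\mathcal O^{n+c-1}\to N^*_{\lambda/X}(1)=\mathcal O^{n-c-1}\oplus\mathcal O(1)^c\to0.$$
It identifies the linear forms vanishing on $\lambda$ with $H^0(N^*_{\lambda/X}(1))$. The equations $z_1,\dots,z_c$ of the embedded tangent space $\mathbb T_xX$ give a basis of the sections vanishing at $x$. As sections of $N^*_{\lambda/X}(1)(-x)$, they are therefore independent at every point of $\lambda$.

Blow up $x$, with exceptional divisor $E_x$. Let $Z$ be the zero scheme of the $z_j$, seen as sections of $H-2E_x$. We have just shown that their differentials are independent along the strict transform of each $\lambda\in\mathcal L$. These strict transforms fill a closed set $C'$ of dimension $n-c$. Hence $C'$ is a smooth connected component of $Z$, transversal to $E_x$.

Now $Z\cap E_x$ is cut out by $c$ quadrics of $\mathbb P^{n-1}$, so it is connected. It is therefore equal to $\mathcal L$, which is thus a smooth complete intersection of $c$ quadrics.

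It follows that the cone over $\mathcal L$ with vertex $x$ is open and closed in $X\cap\mathbb T_xX$, which is connected because $c<n$. This intersection is proper and generically reduced, hence reduced, so it coincides with the cone. Thus a proper linear section of $X$, of positive dimension, is a complete intersection of $c$ quadrics. Then $X$ is arithmetically Cohen–Macaulay, and the $c$ quadrics lift to generators of its ideal. $\square$

Propositions 3.1, 3.2 and 4.4 prove (ii) of Theorem B, and also (iii) when $n>c$. For $n=c$ the next section shows that the Picard number is two.

## 5.- Projections from a divisor.

Let $n=c\ge3$ and let $\Lambda$ be good. Then $M=X$, and $\ell|_\Lambda=\mathcal O(b)$ with $b\ge1$. If $b=1$, then $d=n+1$ by (4), so $X$ has minimal degree and is a scroll. To prove Theorem B(i), we assume $b\ge2$ and derive a contradiction.

The divisor $\Lambda$ is $p$-ample and finite over $\mathbb P^n$, so the fibres of $p$ have dimension $\le1$. By §1.3(b), $p$ factors as
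$$X=X_k\to\dots\to X_0=\mathbb P^n,$$
where the $i$-th step has as exceptional divisor a $\mathbb P^1$-bundle $D_i\to Z_i$, with fibre $f_i$.

Let $\nu_i:\Lambda\to X_i$ be the induced finite map, with image $\Lambda_i$. Put $\mu_i=\Lambda_i\cdot f_i>0$. Let $t_i$ and $\varepsilon_i>0$ be the degrees of $\nu_i^*\Lambda_i$ and $\nu_i^*D_i$. Then
$$t_{i-1}=t_i+\mu_i\varepsilon_i,\qquad t_0=b^n,\qquad t_k=1-b.$$
Finally, let $A_i\subset\mathbb Z$ be the image of $\nu_i^*:\operatorname{Pic}X_i\to\operatorname{Pic}\Lambda$. We have $A_0=b\mathbb Z$ and $A_i=A_{i-1}+\varepsilon_i\mathbb Z$.

**Lemma 5.1.** *The map $\nu_{k-1}$ is an embedding, and $t_{k-1}\ge0$.*

*Proof.* We show that $\mu_i=1$ whenever $\nu_i$ is an embedding and $t_i<0$. Restrict $D_i$ to a general curve of $Z_i$. On this ruled surface every component of the divisor cut by $\Lambda_i$ has negative self-intersection. A ruled surface has at most one negative curve, which is a section. Hence $\Lambda_i\cap D_i=\mu_iT$ for a section $T$. If $\mu_i\ge2$, the smooth divisors $\Lambda_i$ and $D_i$ are tangent along $T$. Their normal bundles then agree on $T$, which gives $t_i=\varepsilon_i>0$, a contradiction.

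So $\mu_k=1$, and $\nu_{k-1}$ is an embedding. If $t_{k-1}<0$, then $k\ge2$ and $\mu_{k-1}=1$ as well. The hypersurfaces $Z_k$ and $D_{k-1}\cap\Lambda_{k-1}$ of $\Lambda_{k-1}\simeq\mathbb P^{n-1}$ have a common point. The strict transform of the fibre $f_{k-1}$ through this point has degree $\le0$ on $\Lambda$, against $p$-ampleness. $\square$

**Lemma 5.2.** *If $i\ge1$ and $t_i>0$, then $A_i=A_{i-1}$.*

*Proof.* The divisor $\Lambda_i$ is ample on its support, hence big and semiample. It defines a birational morphism $X_i\to Y$ onto a normal variety, whose exceptional locus is disjoint from $\Lambda_i$ and has finite image. Let $S$ be a general hyperplane section of $Y$; it is smooth.

The class $\xi=bD_i-\varepsilon_i\ell$ is numerically trivial on $\Lambda_i$. By the Hodge index theorem it is numerically trivial on $S$. It is then torsion on $S$, since $H^1(\mathcal O_S)=0$ by Kawamata–Viehweg vanishing. The restriction $\operatorname{Cl}Y\to\operatorname{Cl}S$ is injective, because $\dim Y\ge3$ ([RS], Theorem 1). So a multiple of $\xi$ is a combination of divisors contracted in $Y$.

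As $\xi\cdot f_i\ne0$, there is a prime divisor $G$, disjoint from $\Lambda_i$, with $e:=G\cdot f_i>0$. It suffices to prove $e=1$. Indeed, $G+D_i$ then comes from $X_{i-1}$, and so $\varepsilon_i\in A_{i-1}$.

Cutting with general hyperplanes of $X_{i-1}$, we get a smooth threefold containing a ruled surface $R$, the trace of $D_i$, and a reduced surface, which we still call $G$. The divisor $T=\Lambda_i|_R$ has $T^2>0$ and is disjoint from $G$. Hence $G|_R=e\Gamma$, where $\Gamma$ is a section with $\Gamma^2=-s<0$, and $T\equiv\mu_i(\Gamma+sf_i)$. From $R\cdot T>0$ we get $x:=R\cdot\Gamma>0$.

Blow up $\Gamma$. Let $R_1$ be the exceptional surface, $G_1$ the strict transform of $G$, and $e_1\le e$ the multiplicity of $G$ along $\Gamma$. The strict transform of $R$ cuts on $R_1$ a section $\Gamma^+$ of self-intersection $x+s>0$, and
$$G_1\cdot\Gamma^+=(e_1-e)s.$$
Since $\Gamma^+$ is nef on $R_1$, we must have $e_1=e$. Moreover $G_1|_{R_1}=e\Gamma_1$, for a negative section $\Gamma_1$ disjoint from $\Gamma^+$, and $R_1\cdot\Gamma_1=x>0$.

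Thus $(R_1,\Gamma_1,G_1)$ satisfies the same assumptions as $(R,\Gamma,G)$. Iterating, we find an infinite sequence of infinitely near curves along which $G$ has multiplicity $e$. As $G$ is reduced, $e=1$. $\square$

*Proof of Theorem B(i).* Suppose $t_{k-1}>0$. Then $A_{k-1}=b\mathbb Z$ by Lemma 5.2. On the other hand, the contraction $Y$ of $X_{k-1}$ is a normal variety containing $\mathbb P^{n-1}$ as an ample Cartier divisor. Since $n\ge3$, it is a cone over a Veronese embedding of $\mathbb P^{n-1}$ ([B]). The cone over a hyperplane shows that $A_{k-1}=\mathbb Z$, a contradiction.

Suppose $t_{k-1}=0$, and drop the index $k-1$ from $D,Z,f,\mu,\varepsilon$. The pencil $|\Lambda_{k-1}|$ defines a morphism $g:X_{k-1}\to\mathbb P^1$ with general fibre $\mathbb P^{n-1}$. By Tsen's theorem some line bundle $h$ restricts to $\mathcal O(1)$ on the fibres, so $A_{k-1}=\mathbb Z$. Since $A_{k-2}=b\mathbb Z$ contains $t_{k-2}=\mu\varepsilon$, we get
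$$\gcd(b,\varepsilon)=1,\qquad b\mid\mu.$$

A general fibre $T$ of $g|_D$ is a smooth connected hypersurface of degree $\varepsilon$ in $\mathbb P^{n-1}$, finite of degree $\mu$ over $Z$. On the ruled surface over a general curve of $Z$, the classes $T$ and $K_{D/Z}$ both have square zero and non-zero degree on $f$. So they are proportional, $(K_{D/Z}+T)\cdot T=0$, and $T\to Z$ is étale.

The branch divisors of the maps $g|_f$ therefore avoid a fixed point of $\mathbb P^1$. As $Z$ is complete, they are constant. So the maps $g|_f$ form a locally trivial family, whose monodromy group $\Delta$ lies in the group of deck transformations of $g|_f$. This group acts freely on $T\cap f$, and $\Delta$ acts transitively because $T$ is connected. Hence $\Delta$ has order $\mu$, it acts freely on $T$, and $D=(T\times\mathbb P^1)/\Delta$.

Pulling back $h$ to $T\times\mathbb P^1$, we see that $\Delta$ preserves $\mathcal O_T(1)$. Take an element of $\Delta$ of prime order $q$ dividing $b$. Then $\mathcal O_T(1)$ descends to the quotient of $T$ by this element, so $q$ divides $\deg T=\varepsilon$. This contradicts $\gcd(b,\varepsilon)=1$. $\square$

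## 6.- A sixfold of degree 17.

We use the unprojection equations of Kustin and Miller ([KM]); for Calabi–Yau threefolds of $\mathbb P^7$ defined by equations of this kind, see [CGKK]. Let $A$ be a $3\times4$ matrix, $x=(x_1,\dots,x_4)^t$ a column vector and $s$ a scalar. Let $A_i$ be $(-1)^i$ times the minor of $A$ omitting the $i$-th column. Define $\mathcal X\subset\mathbb A^{17}$ by
$$Q:=Ax=0,\qquad C_i:=sx_i-A_i=0\quad(1\le i\le4).$$

The scheme $\mathcal X$ is smooth of codimension $4$ on each of the following open sets.

- Where some $x_i\ne0$: solve for the $i$-th column of $A$ and for $s$.
- Where $s\ne0$: solve for $x$.
- Where $\operatorname{rk}A\ge2$: reduce $A$ to an identity block of size $2$ and a $1\times2$ block, then solve for $x_1,x_2$ and for the entries of the last block.

The remaining locus has codimension $11$ in $\mathbb A^{17}$.

Fix $\Lambda=\mathbb P^3\subset\mathbb P^{10}$, with coordinates $x_1,x_2,v,w$. On $\mathbb P^{10}$ take linear forms as entries of $A$ and $x$, and a quadratic form $s$. Choose them general among those which restrict on $\Lambda$ to
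$$A=\begin{pmatrix}x_2&-x_1&v&0\\0&0&w&v\\0&0&0&w\end{pmatrix},\qquad x=(x_1,x_2,0,0)^t,\qquad s=w^2.$$
Let $X\subset\mathbb P^{10}$ be the scheme defined by $Q=C=0$. It contains $\Lambda$.

**Proposition 6.1.** *$X$ is a smooth sixfold of degree $17$, and $\Lambda$ is a good centre.*

*Proof.* At a point outside $\Lambda$ the values of $A,x,s$ are arbitrary. By generic transversality, $X\setminus\Lambda$ avoids the locus of codimension $11$ and is smooth of dimension $6$.

At each point of $\Lambda$ we have $x\ne0$ or $\operatorname{rk}A=2$. So the normal bundle of $\mathcal X$ induces a bundle $\mathcal N$ of rank $4$ on $\Lambda$, which is a quotient of $\mathcal O(1)^{16}\oplus\mathcal O(2)$. The derivatives of $A,x,s$ in the seven normal directions are general sections of the globally generated bundle $\mathcal N(-1)$. They generate it outside a set of codimension $4$, hence everywhere on $\Lambda$. So $X$ is smooth along $\Lambda$ too. It is irreducible, since any two sixfolds of $\mathbb P^{10}$ meet.

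Let $a_1,\dots,a_4$ be the columns of $A$. We have the identities
$$AC=sQ,\qquad x_1C_2-x_2C_1=-\det(Q,a_3,a_4),$$
and the analogues of the second one for the other pairs of indices. They show that $Q_1,Q_2,Q_3,C_1,C_2$ generate $N_X^*$ along $\Lambda$: use the analogues where $x\ne0$, and the first identity where $x=0$.

On $\Lambda$ the second identity is a relation with coefficients $w^2,-vw,v^2,-x_2,x_1$, which have no common zero. Thus we have an exact sequence
$$0\to\mathcal O(-4)\to\mathcal O(-2)^3\oplus\mathcal O(-3)^2\to N_X^*|_\Lambda\to0,$$
and
$$c(F)=\frac{(1+H)^3(1+2H)^2}{1+3H}=1+4H+7H^2+4H^3.$$

Finally, $Y=\{Q=0\}$ is a complete intersection of degree $8$, containing the linear space $\Pi=\{x=0\}\simeq\mathbb P^6$. On $Y$ the quotient $C_i/x_i$ does not depend on $i$. It is a rational section of $\mathcal O_Y(2)$, and outside $\Pi$ its zero scheme is $X$. Near a general point of $\Pi$ the matrix $A$ has rank $3$, and $x_i=\tau A_i$ on $Y$, where $\tau$ is a local equation of $\Pi$. There the section equals $s-1/\tau$.

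So its divisor is $X-\Pi$, and $d=2\cdot8+1=17$. By (4), $\ell^6=17-16=1$. In particular $\pi_\Lambda$ is dominant, so $X$ is non-degenerate and $\Lambda$ is good. $\square$

This proves Theorem B(iv). The example has $n=c+2$, so the assumption $n\ge c+4$ in Theorem B(ii) cannot be weakened to $n\ge c+2$, even if the sections of $\mathbb G(1,4)$ and $\mathbb S_{10}$ are added to the list. We do not know whether there is an exception with $n=c+3$.
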